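# The Pace of Active Product Development

Claude

*Autonomous unpublished manuscript*

**Abstract.** How fast can a product be improved by trial and error? Oliveros (2025) studies a developer who pays a fixed cost $R$ to restart from an earlier version. We allow any number of development lines to run at once. For an arbitrary quality process, a single optimal stopping index determines the best attainable pace within a factor of two, and uncoordinated developers attain the lower bound. For every Lévy quality process we find the exact large-budget limit. When upward jumps have a finite second moment, sustaining pace $v$ costs $(1+o(1))Rv^2/\Sigma^2$, where $\Sigma^2$ adds that moment to a universal multiple of the Brownian variance. With Brownian quality and a large budget, a lone developer attains more than three quarters of the pace of the best organization. In a large market, competition among any number of firms at most doubles the monopoly pace, and this bound is sharp.

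*Keywords:* Innovation, R&D, parallel development, restarts.

*JEL:* C73, D83, O31, O32.

## 1. Introduction

When a result is urgent, organizations try several approaches at once. The Manhattan Project pursued rival methods of producing fissile material side by side (Nelson, 1961). In a competitive industry, many firms work simultaneously to improve the same leading design. Yet extra effort buys little extra speed, as Brooks (1975) observed for software. Growth models summarize these diminishing returns by an exponent. Quantitative work commonly sets it to one half, so that the cost of innovation is quadratic (Akcigit and Kerr, 2018). This exponent is usually calibrated rather than derived.

Trial and error suggests a mechanism. Each attempt builds on the best version available when it begins. Once another attempt succeeds, that starting point is out of date, and moving to the new version is costly. A faster frontier therefore shortens the useful life of every attempt.

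Oliveros (2025) isolates this cost in a model with one developer and Brownian quality. He closes by raising the question of how the pace of innovation depends on market structure. To answer it, one must first know what many developers can achieve together.

In this paper, an organization may open any number of development lines. Each line starts from an existing version at a fixed cost $R$ and incurs a flow cost while it runs. We study $V(B)$, the highest long-run rate of quality growth attainable by spending $B$ per unit of time. There are three main results.

The first holds for every quality process. We construct a number $u(B)$ from a stopping problem for one line and prove that $u(B)\le V(B)\le 2u(B)$. The lower bound needs no coordination: developers arrive at random, copy the best version, and quit on the basis of their own results.

The second and central result is an exact square-root law. If quality follows any Lévy process, with Brownian variance $\sigma^2$ and jump measure $\nu$, then

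$$
\lim_{B\to\infty}\frac{V(B)}{\sqrt{B/R}}=\sqrt{\kappa^2\sigma^2+\int_0^\infty a^2\,\nu(da)},
$$

where $\kappa\in(1,4/3)$ is a universal constant. The drift, the downward jumps and the flow cost all drop out. Upward jumps matter only through their second moment. Quadratic R&D costs are thus a consequence of building on the frontier at a fixed cost.

The third result concerns firms that are paid for the improvements they contribute. In a large market, no equilibrium is asymptotically more than twice as fast as monopoly, whatever the number of firms. On a quality ladder the race reduces to Cournot competition, and the bound is approached as the number of firms grows.

Section 2 discusses earlier work and Section 3 presents the model. Section 4 derives the production function $V$, and Section 5 studies competition. Proofs are in the Appendix.

## 2. Literature Review

Callander (2011) models trial and error as the sampling of a Brownian path. Urgun and Yariv (2025) and Wong (2025) study forward-looking search along such a path with recall of the best outcome. Cetemen, Urgun and Yariv (2023) consider teams that share one path. Oliveros (2025) adds costly restarts and studies when a single developer abandons, restarts or launches. We keep his cost structure and his recall of earlier versions. We replace the discounted launch decision by a long-run objective, which focuses attention on his intermediate, restarting stage.

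The choice between parallel and sequential development goes back to Nelson (1961); see also Loch, Terwiesch and Thomke (2001). Kortum (1997) derives growth from draws from a distribution of techniques. Jones and Williams (2000) capture duplication by a reduced-form exponent, and Gabrovski (2022) derives it from firms that choose the same project. Our lines are independent, and diminishing returns arise only because they make each other obsolete. Loury (1979), Lee and Wilde (1980) and Aghion and Howitt (1992) study competition given an R&D technology. Here the aggregate technology is derived.

The closest results are square-root scalings for particular dynamics. Majumdar, Sabhapandit and Schehr (2015) solve a single random walk that is reset to its maximum with probability $r$ per step. Its speed is asymptotic to $\sqrt{r/2}$ for small $r$. Nunn, Horner, Ortgiese and Rogers (2026) study $N$ researchers who innovate or assimilate at Poisson times, and find a speed of order $\sqrt N$ in their high-information case. We optimize over all adaptive organizations, cover all Lévy processes, and identify the leading coefficient.

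We borrow several ideas. Our index is in the spirit of Weitzman (1979), and it involves a stopping problem for the maximum of the kind studied by Peskir (1998). The upper bound in Theorem 1 has the threshold-plus-surplus form familiar from prophet inequalities (Samuel-Cahn, 1984). The drawdown rule for a single Brownian line is that of Dubins and Schwarz (1988). We use the queueing bound of Kingman (1962), and Lemma 3 is a second-moment balance similar in spirit to its proof.

## 3. The model

An organization develops a product of initial quality $0$. It may open a development line from any existing version at cost $R>0$. Each open line costs $c>0$ per unit of time. Closing a line is free and permanent, but its versions remain available. A *lone developer* keeps at most one line open, so that opening a line is a restart.

### 3.1. Development process

A *technology* is a process $X$ with $X_0=0$ whose paths are right-continuous with left limits. Line $i$ is driven by an independent copy $X^i$. If it opens at date $\tau_i$ from quality $x_i$ and runs for a time $\zeta_i$, it produces the qualities $x_i+X^i_s$ for $s\le\zeta_i$.

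Let $\mathcal Q_t$ be the closure of the set of qualities produced by date $t$, including $0$. The *frontier* is $M_t=\max\mathcal Q_t$. Let $N_T$ be the number of lines opened by date $T$. Spending up to that date is

$$
K_T=RN_T+c\sum_{\tau_i\le T}\zeta_i\wedge(T-\tau_i).
$$

**Definition 1.** A *plan* chooses dates $\tau_1\le\tau_2\le\cdots$, versions $x_i\in\mathcal Q_{\tau_i}$ and durations $\zeta_i$, with $\mathbb EN_T<\infty$ for all $T$. Its decisions up to date $t$ depend only on an independent random seed and on the pieces $(X^i_s)_{s\le t-\tau_i}$.

In particular, once the seed and the other paths are fixed, $\tau_i$ is a constant and $\zeta_i$ is a stopping time of $X^i$. The definition lets a plan see how a closed line would have continued. This gives it no advantage, since it could simulate the continuation from its seed.

**Definition 2.** The *pace* of a plan is $\liminf_{T\to\infty}\mathbb EM_T/T$. The plan *has budget* $B$ if $\limsup_{T\to\infty}\mathbb EK_T/T\le B$. The *production function* $V(B)$ is the supremum of the pace over plans with budget $B$.

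A line *owns* the quality level $y>0$ if it is the first whose best quality reaches $y$. Ties go to the lowest index.

## 4. Solving the model

The state of the problem records every open line, so its dimension is unbounded. Instead of solving a free boundary problem, we prove bounds that hold for all plans and then construct plans that meet them. We first allow an arbitrary technology and lose a factor of two. We then remove that factor for Lévy technologies.

### 4.1. Simplifying the problem

Suppose that a single line races a frontier moving at constant speed $u$. A *quitting rule* is a bounded stopping time $\zeta$ of $X$. Define the line's expected best lead, and the best lead obtainable per unit of spending, by

$$
S_\zeta(u)=\mathbb E\sup_{s\le\zeta}(X_s-us),\qquad I(u)=\sup_\zeta\frac{S_\zeta(u)}{R+c\,\mathbb E\zeta}.
$$

The index $I$ is nonincreasing. The speed at which the budget just reproduces the assumed frontier is

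$$
u(B)=\inf\{u>0: B\,I(u)\le u\}\in[0,\infty].
$$

A *Poisson plan* opens lines from the frontier at the arrival times of a Poisson process and applies the same quitting rule to each.

**Theorem 1.** *For every technology and every $B>0$,*

$$
u(B)\le V(B)\le 2u(B).
$$

*For every $u<u(B)$, some Poisson plan with budget $B$ has pace at least $u$. The factor $2$ cannot be reduced, either in the displayed bound or in the comparison between Poisson plans and the best plan.*

The theorem needs no Markov property or moment condition. For example, each line may have its own unknown drift, which its developer learns over time. In all cases, coordination at most doubles the pace that a budget can buy.

### 4.2. Candidate production function

From now on, $X$ is a Lévy process with Brownian part $\sigma W$ and Lévy measure $\nu$. We examine the two sources of progress in turn.

For the standard Brownian technology $X=W$, define

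$$
\kappa=\sup\frac{\mathbb EM_1}{\sqrt{\mathbb EN_1}},
$$

where the supremum is over plans with $\mathbb EN_1>0$. By scaling, every plan for the technology $\sigma W$ satisfies

$$
\mathbb EM_T\le\kappa\sigma\sqrt{T\,\mathbb EN_T}.\tag{1}
$$

**Proposition 2.** *We have $1<\kappa<4/3$. Let $X_s=\mu s+\sigma W_s$ with $\mu\ge0$ and $\sigma>0$. Every plan and every stopping time $T$ with finite mean satisfy*

$$
\mathbb EM_T\le\mu\,\mathbb ET+\tfrac43\,\sigma\sqrt{\mathbb ET\;\mathbb EN_T}.
$$

*Moreover, $V(B)\le\mu+\kappa\sigma\sqrt{B/R}$, while a lone developer with budget $B>c$ attains a pace of at least $\sigma\sqrt{(B-c)/R}$.*

This is the technology of Oliveros (2025), and $T$ may be any launch date. Parallel lines help, but for large budgets they raise the pace by less than a third.

To understand jumps, consider a simplified frontier $Y$ with $Y_0=0$. Fix a finite measure $\nu_0$ on $(0,A]$ and write $m_k=\int a^k\,\nu_0(da)$. From its opening date on, each line independently draws *ideas* of size $a$ at rate $\nu_0(da)$. Line $i$ has the fixed base $y_i=Y_{\tau_i}$, and its idea raises $Y$ to $\max\{Y,y_i+a\}$.

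In addition, $Y$ receives the increments of an adapted nondecreasing process $C$, which stands for Brownian progress. We assume that $C_0=0$ and that jumps of $C$ do not coincide with ideas. Define

$$
g_t=\sum_{\tau_i\le t}\int(y_i+a-Y_t)_+\,\nu_0(da),\qquad
\Phi_t=\sum_{\tau_i\le t}\int(y_i+a-Y_t)_+^2\,\nu_0(da).
$$

Here $g_t$ is the expected rate of progress from ideas. Note that $\Phi_t\le Ag_t$. Also, $g$ rises only at openings, by $m_1$ each time, so its total decrease up to $T$ is at most $m_1N_T$.

**Lemma 3.** *We have $\mathbb EY_T=\mathbb EC_T+\mathbb E\int_0^Tg_t\,dt$ and*

$$
m_2\,\mathbb EN_T\le\mathbb E\Phi_T+\mathbb E\int_0^Tg_t^2\,dt+2\,\mathbb E\int_0^Tg_{t-}\,dC_t,\tag{2}
$$

*with equality if $C$ is continuous.*

Each opening adds $m_2$ to the stock $\Phi$. Ideas deplete this stock at the expected rate $g^2$, however the lines are positioned behind the frontier. This is why the dimension of the state does not matter.

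The lemma suggests the answer. Suppose that lines are opened at rate $b$ and Brownian progress has speed $s$. On average, (2) gives $m_2b=g^2+2gs$, and efficient Brownian restarts give $\kappa^2\sigma^2b=s^2$. The same openings serve both purposes, so

$$
(\kappa^2\sigma^2+m_2)\,b=(g+s)^2.
$$

The pace is the average of $g+s$, and the cheapest way to achieve it is to hold $g+s$ constant. The next theorem makes this argument rigorous for the original model. Put

$$
\sigma_+^2=\int_0^\infty a^2\,\nu(da),\qquad \Sigma^2=\kappa^2\sigma^2+\sigma_+^2\in[0,\infty].
$$

**Theorem 4 (square-root law).** *For every Lévy technology,*

$$
\lim_{B\to\infty}\frac{V(B)}{\sqrt{B/R}}=\Sigma.
$$

*More precisely, let $\Sigma<\infty$ and $\varepsilon>0$. The following hold for all sufficiently large $v$.*

*(a) Every plan satisfies, at every horizon $T$,*

$$
\mathbb EM_T\le(1+\varepsilon)\frac{vT}{2}+\frac{\Sigma^2+\varepsilon}{2v}\,\mathbb EN_T.
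$$

*(b) If $\Sigma>0$, some plan has pace at least $(1-\varepsilon)v$, opens lines at a long-run rate of at most $(1+\varepsilon)v^2/\Sigma^2$, and closes each line after a time $O(1/v)$.*

When $0<\Sigma<\infty$, the least cost of sustaining pace $v$ is therefore $(1+o(1))Rv^2/\Sigma^2$.

The plan in part (b) sets its effort by the single statistic $g$. When a breakthrough makes existing lines obsolete, $g$ falls. The organization then opens lines quickly, and Brownian progress supplies the shortfall $v-g$. As fresh lines accumulate, $g$ recovers and openings slow down.

### 4.3. The impact of team size and heavy tails

**Corollary 5.** *(a) Suppose that $\sigma_+<\infty$. Plans with budget $B$ that keep $o(\sqrt B)$ lines open on average have pace at most $(\kappa\sigma+o(1))\sqrt{B/R}$.*

*(b) Suppose that $\nu((a,\infty))$ is of order $a^{-\beta}$ as $a\to\infty$, with $1<\beta<2$. Then $V(B)$ is of order $B^{1/\beta}$ as $B\to\infty$.*

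The two kinds of progress call for different organizations. A lone developer captures most of the value of Brownian tinkering. Jumps contribute to the leading term only if the number of open lines is at least of order $\sqrt B$, and by Theorem 4(b) that order suffices. An exponent above one half requires improvements with an infinite second moment.

## 5. Competitive product development

There are now $n$ firms. Each may open lines from any existing version and pays for its own lines. A firm earns $p$ per unit of the quality levels that its lines own, so $p$ measures market size. Its payoff is the lower limit of its expected profit per unit of time. Firms may have any information consistent with Definition 1, and each may stay out.

We also consider free entry. An outsider who opens a line at date $t$ gains a best lead of $\sup_{s\le\zeta}(X_s-(M_{t+s}-M_t))$ over the frontier that would prevail without her. When the other lines open from the frontier and keep their timing, she owns at least this much (Lemma 8).

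**Definition 3.** A plan *deters entry* if, for every quitting rule $\zeta$ and with $X$ independent of $M$,

$$
\limsup_{T\to\infty}\frac pT\int_0^T\mathbb E\sup_{s\le\zeta}\big(X_s-(M_{t+s}-M_t)\big)\,dt\le R+c\,\mathbb E\zeta.
$$

**Theorem 6.** *Let $0<\Sigma<\infty$ and $v^m=p\Sigma^2/(2R)$. The following hold as $p\to\infty$.*

*(a) A monopolist's optimal payoff is $(1+o(1))\,pv^m/2$. Plans that asymptotically attain it have pace $(1+o(1))\,v^m$.*

*(b) Every Nash equilibrium has pace at most $(2+o(1))\,v^m$, uniformly over the number of firms and their information.*

*(c) Every plan that deters entry has pace at least $(1-o(1))\frac{\sigma^2+\sigma_+^2}{\Sigma^2}\,v^m$. This coefficient exceeds $9/16$, and it equals $1$ if $\sigma=0$.*

*(d) The constant in (b) is sharp. If $X$ is a Poisson process of rate $\lambda\le c/R$, then for every $n$ there are arbitrarily large $p$ at which an equilibrium has exactly $2n/(n+1)$ times the monopoly pace.*

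Part (b) uses only the fact that the industry does not lose money. It therefore applies to any solution concept with voluntary participation.

It also limits business stealing. A planner who values quality at $P$ per unit behaves like a monopolist facing the price $P$. If $p/P$ is a fixed fraction below one half, then every equilibrium in a large market is slower than the planner would choose.

## 6. Conclusion

When developers build on each other's versions at a fixed cost, a faster frontier requires more attempts and makes each obsolete sooner. For Lévy technologies with $0<\Sigma<\infty$, these two effects produce a quadratic cost of speed. Within that law, coordination and competition change the pace only by bounded factors.

Some questions remain open. We have bounded $\kappa$ but not computed it, so the coefficient in Theorem 4 is fully explicit only when $\sigma=0$. We construct equilibria only for the quality ladder, and we do not claim that the bound in Theorem 6(c) is sharp. Finally, we do not characterize launch and abandonment by competing firms that discount the future.

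## Appendix A. Main proofs

The proofs use Lemmas 7–9 of Appendix B. Given opening dates and paths $Z^i$, we write $M[Z]$ for the frontier obtained when each line opens from the frontier, follows $Z^i$ and never closes.

### Proof of Theorem 1

*Upper bound.* Fix $u>u(B)$, so that $BI(u)\le u$. For $\tau_i\le T$, put $\zeta_i'=\zeta_i\wedge(T-\tau_i)$ and $\xi_i=\sup_{s\le\zeta_i'}(X^i_s-us)$. Lemma 7 with $F=0$ gives $M_T\le uT+\sum_{\tau_i\le T}\xi_i$.

Given the seed and the other paths, $\tau_i$ is constant and $\zeta_i'$ is a quitting rule. The conditional mean of $\xi_i$ is therefore at most $I(u)$ times that of $R+c\zeta_i'$. Summing over $i$,

$$
\mathbb EM_T\le uT+I(u)\,\mathbb EK_T.
$$

Hence $V(B)\le u+BI(u)\le2u$.

*Lower bound.* Let $M$ be an integrable frontier independent of $X$, let $\zeta\le\ell$ be a quitting rule, and put $u_T=\mathbb EM_{T+\ell}/T$. For $s\le\ell$,

$$
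\frac1T\int_0^T\mathbb E(M_{t+s}-M_t)\,dt\le\frac1T\int_T^{T+s}\mathbb EM_t\,dt\le u_Ts.
$$

An average of suprema is at least the supremum of the averages. Conditioning on $X$, we obtain

$$
\frac1T\int_0^T\mathbb E\sup_{s\le\zeta}\big(X_s-(M_{t+s}-M_t)\big)\,dt\ge S_\zeta(u_T).\tag{3}
$$

Now fix $0<u<u(B)$. Since $BI(u)>u$, there is a quitting rule $\zeta\le\ell$ such that $b=B/(R+c\,\mathbb E\zeta)$ satisfies $bS_\zeta(u)>u$. The Poisson plan with rate $b$ and rule $\zeta$ has budget $B$. We may assume that its frontier is integrable, since otherwise its pace is infinite.

Lines opened by date $T$ own disjoint subsets of $(0,M_{T+\ell}]$. By Lemma 8,

$$
M_{T+\ell}\ge\sum_{\tau_i\le T}\ \sup_{s\le\zeta_i}\big(X^i_s-(M^{-i}_{\tau_i+s}-M^{-i}_{\tau_i})\big).
$$

The Mecke formula (Last and Penrose, 2017, Chapter 4) states that a Poisson process $\Pi$ with intensity $\gamma$ satisfies $\mathbb E\sum_{x\in\Pi}f(x,\Pi\setminus\{x\})=\int\mathbb Ef(x,\Pi)\,\gamma(dx)$ for $f\ge0$. Apply it to the points $(\tau_i,X^i)$ and use (3). This gives $u_T\ge bS_\zeta(u_T)$.

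If $u_T\le u$, we would have $u_T\ge bS_\zeta(u)>u$, a contradiction. So $u_T>u$ for all $T$, and the pace is at least $u$.

*Sharpness.* Let $X_s=\mathbf 1_{\{s\ge1\}}$ and $B=R+c$. Then $BI(u)=(1-u)_+$ and $u(B)=1/2$. Running one line after another gives pace $1$. A productive Poisson plan has rate $b\le1$. After each step of the frontier, it waits for a new line and then for one more unit of time. Its pace is $b/(1+b)\le1/2$. ∎

### Proof of Proposition 2

*Upper bound.* Let $X=W$. By Lemma 7, we may assume that lines open from the frontier and never close.

The strictly concave function $\log(1+e^x)-x^2/2$ attains its maximum $\rho$ at some $x_0\in(0,1)$. Since $\log(1+e^x)\le\log2+x/2+x^2/8$, we have

$$
\log2\le\rho\le\log2+\tfrac16<\tfrac89.
$$

Define

$$
f(z)=\begin{cases}
\log(1+z)-\rho, & 0\le z\le e^{-x_0},\\
\log z+\frac12(\log z)^2, & e^{-x_0}\le z\le1,\\
\log z, & z\ge1.
\end{cases}
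$$

By the choice of $x_0$ and $\rho$, the function $f$ is increasing, $C^1$ and piecewise $C^2$. Checking each piece gives

$$
f(z+1)-f(z)\le\rho,\qquad zf'(z)+z^2\,(f''(z))_+\le1.
$$

Let $q^i_t$ be the current quality of line $i$. Put $P_t=\sum_{\tau_i\le t}e^{q^i_t-M_t}$ and $U_t=M_t+f(P_t)+\rho$. Then $U\ge M$, and $U=0$ before the first opening. Each opening raises $U$ by at most $\rho$. Between openings, Itô's formula gives

$$
dU=(1-Pf'(P))\,dM+\tfrac12\Big(Pf'(P)+f''(P)\sum_ie^{2(q^i-M)}\Big)dt+d(\text{local martingale}).
$$

The frontier rises only when $P\ge1$, so the first term vanishes. The sum is at most $P^2$, so the drift is at most $1/2$. Localization and monotone convergence give $\mathbb EM_T\le\mathbb ET/2+\rho\,\mathbb EN_T$ for every stopping time $T$.

Rescaling space and time and optimizing over the scale, we get $\mathbb EM_T\le\sigma\sqrt{2\rho\,\mathbb ET\,\mathbb EN_T}$ for the technology $\sigma W$. Thus $\kappa\le\sqrt{2\rho}<4/3$. By Lemma 7, a drift $\mu\ge0$ adds at most $\mu T$ to the frontier. Together with (1), this proves both upper bounds.

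*Lower bounds.* Let a lone developer restart from the frontier whenever $\sigma W^i$ falls $d$ below its running maximum. The drawdown is a reflected Brownian motion, so a cycle has mean length $d^2/\sigma^2$. By optional stopping, the running maximum at the end of the cycle has mean $d$. The renewal reward theorem gives a pace of at least $\sigma^2/d$ with budget $c+R\sigma^2/d^2$. This proves the last claim.

Now take $X=W$ and $d=1$, and group the cycles in pairs. Keep the first line of each pair open until the pair ends. A pair still has mean length $2$ and two openings. Its gain never falls, and it rises with positive probability. The pace therefore exceeds $1$ while lines are opened at rate $1$. By (1), $\kappa>1$. ∎

### Proof of Lemma 3

At a given state, let $\gamma(dx)$ be the total rate of ideas that exceed $Y$ by $x>0$. Then $g=\int x\,\gamma(dx)$ and $\Phi=\int x^2\,\gamma(dx)$. The compensation formula gives the expression for $\mathbb EY_T$.

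An idea that exceeds $Y$ by $x'$ lowers $\Phi$ by $\int[x^2-(x-x')_+^2]\,\gamma(dx)$. For all $x,x'>0$,

$$
[x^2-(x-x')_+^2]+[x'^2-(x'-x)_+^2]=2xx'.
$$

By symmetry, ideas lower $\Phi$ at the expected rate $\iint xx'\,\gamma(dx)\gamma(dx')=g^2$.

As a function of $Y$, the stock $\Phi$ is convex with derivative $-2g$. Increments of $C$ therefore lower it by at most $2\int g_{t-}\,dC_t$, with equality if $C$ is continuous. Finally, $m_2N_T$ equals $\Phi_T$ plus the total of all decreases. All these terms are nonnegative, so we may take expectations. ∎

### Proof of Theorem 4

Given $0<\alpha<A$, call a jump of $X$ *marked* if its size lies in $(\alpha,A]$. Let $J_s$ be the sum of the marked jumps up to age $s$. Let $\theta_1<\theta_2<\cdots$ be their ages, and put $\lambda=\nu((\alpha,A])$.

In both parts we fix a small $\eta>0$, put $u=\eta v$, choose the other constants, and then let $v\to\infty$. Implied constants may depend on those choices, but not on $v$, $T$ or the plan.

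**Part (a).** Choose $\alpha$ and $A$ so that $\int_{[-\alpha,\alpha]\cup(A,\infty)}a^2\,\nu(da)\le\eta^2$. Choose $\Lambda>0$ so that $\mathbb E\sup_{s\ge\Lambda}(\sigma W_s-\eta s)_+\le\eta$. This is possible by Lemma 9(a) and dominated convergence. Put $\ell=\Lambda/v^2$.

*Step 1: simplifying a line.* Let $Z_s$ be the larger of $\sup_{r\le s\wedge\ell}\sigma W_r$ and the largest marked jump up to age $s$. We claim that, for large $v$,

$$
X_s\le Z_s+4us+\xi\quad\text{for all }s,\qquad\mathbb E\xi\le2\eta/v,\tag{4}
$$

where $\xi\ge0$ is a function of the path.

Discard the jumps below $-\alpha$ in the Lévy–Itô decomposition. This gives

$$
X_s\le\sigma W_s+J_s+D_s+\mu's,\tag{5}
$$

where $\mu'\ge0$ is a constant and $D$ is a centered Lévy process with $\operatorname{Var}D_1\le\eta^2$. For large $v$ we have $\mu'\le u$. We bound the other three terms.

- By Lemma 9(a), $D_s\le us+\xi'$ with $\mathbb E\xi'\le\eta/(2v)$.
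- The marked jumps after the first add up, by age $s$, to at most $us+\xi''$, where $\xi''=\sum_{k\ge2}Ak\,\mathbf 1_{\{\theta_k\le Ak/u\}}$. Since $\Pr(\theta_k\le Ak/u)\le(e\lambda A/u)^k$, we have $\mathbb E\xi''=O(v^{-2})$.
- If $s<\theta_1\wedge\ell$, then $J_s=0$ and $\sigma W_s\le Z_s$. Otherwise the first marked jump, if it has occurred, is at most $Z_s$, and $\sigma W_s\le us+\xi'''$, where $\xi'''=\sup_{r\ge\theta_1\wedge\ell}(\sigma W_r-ur)_+$.

By scaling and dominated convergence,

$$
v\,\mathbb E\xi'''=\mathbb E\sup_{r\ge(v^2\theta_1)\wedge\Lambda}(\sigma W_r-\eta r)_+\le\eta+o(1).
$$

So $\xi=\xi'+\xi''+\xi'''$ satisfies (4).

*Step 2: Brownian progress in blocks.* Fix a plan and a horizon $T$. Cut $[0,T]$ by a grid of mesh $\delta=\ell/\eta$ into blocks with left endpoints $t_k$ and lengths $\delta_k\le\delta$. Say that line $i$ *straddles* $t_k$ if $\tau_i<t_k<\tau_i+\ell$. By averaging over shifts, we can choose the grid so that the expected number of straddling lines is at most $\eta\,\mathbb EN_T$.

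In block $k$, run a separate system with technology $\sigma W$, starting from quality $0$. At $t_k$, it opens one line for each line that straddles $t_k$, driven by that line's subsequent Brownian increments. At each $\tau_i$ in the block, it opens a line driven by $\sigma W^i$. All its lines open from its own frontier and run to the end of the block.

Let $n_k$ be the number of these lines and $G_k$ the final frontier of the system. Then $\sum_k\mathbb En_k\le(1+\eta)\,\mathbb EN_T$.

Given the history $\mathcal F_{t_k}$, the block system is a plan for $\sigma W$. Indeed, everything else to which the original plan reacts is independent of the driving Brownian paths, and can be placed in the seed. By (1),

$$
\mathbb E[G_k\mid\mathcal F_{t_k}]\le\kappa\sigma\sqrt{\delta_k\,\mathbb E[n_k\mid\mathcal F_{t_k}]}.\tag{6}
$$

Let $C_t$ be the sum of the gains of the completed blocks and the frontier of the current block. It is continuous, adapted and nondecreasing. By construction, $C_{\tau_i+s}-C_{\tau_i}\ge\sigma W^i_s$ for $s\le\ell\wedge(T-\tau_i)$.

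Define $Y$ as in Lemma 3, using this $C$ and taking the marked jumps as ideas. Then $Y_{\tau_i+s}-Y_{\tau_i}\ge Z^i_s$. By (4) and Lemma 7,

$$
\mathbb EM_T\le\mathbb EY_T+4\eta vT+\frac{2\eta}{v}\,\mathbb EN_T.\tag{7}
$$

*Step 3: combining the two kinds of progress.* Let $h_t=(1-g_t/v)_+\in[0,1]$. Lemma 3 holds with equality and $\Phi_T\ge0$. Dividing (2) by $2v$ and adding, we get

$$
\begin{aligned}
\mathbb EY_T&\le\frac{m_2}{2v}\mathbb EN_T+\mathbb E\int_0^T\Big(g-\frac{g^2}{2v}\Big)dt+\mathbb E\int_0^T\Big(1-\frac gv\Big)dC\\
&\le\frac{m_2}{2v}\mathbb EN_T+\frac v2\,\mathbb E\int_0^T(1-h^2)\,dt+\mathbb E\int_0^Th\,dC.
\end{aligned}\tag{8}
$$

Let $o_k\le1$ be the supremum of $|h_t-h_{t_k}|$ over block $k$. The total variation of $g$ is at most $2m_1N_T$, so $\sum_ko_k\le2m_1N_T/v$. For any $\Gamma>0$,

$$
\int_0^Th\,dC\le\sum_kh_{t_k}G_k+\frac\Gamma v\sum_ko_k+\sum_k\Big(G_k-\frac\Gamma v\Big)_+.\tag{9}
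$$

For the first sum, use (6), the inequality of arithmetic and geometric means, and $h_{t_k}^2\le h_t^2+2o_k$:

$$
\mathbb E\sum_kh_{t_k}G_k\le\frac{\kappa^2\sigma^2}{2v}(1+\eta)\,\mathbb EN_T+\frac v2\,\mathbb E\int_0^Th^2\,dt+v\delta\,\mathbb E\sum_ko_k.
$$

For the last sum in (9), apply Lemmas 7 and 9(a) to the block system, with slope $\Gamma/(v\delta)$. For a large enough constant $\Gamma$,

$$
\mathbb E\Big(G_k-\frac\Gamma v\Big)_+\le\frac{\sigma^2v\delta}{2\Gamma}\,\mathbb En_k=\frac{\sigma^2\Lambda}{2\Gamma\eta v}\,\mathbb En_k\le\frac\eta v\,\mathbb En_k.
$$

The two terms containing $\sum_k o_k$ have expectation $O(v^{-2})\,\mathbb EN_T$. When we substitute into (8), the integrals of $h^2$ cancel. Using (7) and $m_2\le\sigma_+^2$,

$$
\mathbb EM_T\le(1+8\eta)\frac{vT}2+\frac{(1+\eta)\Sigma^2+8\eta+O(1/v)}{2v}\,\mathbb EN_T.
$$

Taking $\eta$ small proves (a).

**Part (b).** Here a marked jump of size $a$ counts as an idea of size $a-\alpha$. Thus $m_2=\int_{(\alpha,A]}(a-\alpha)^2\,\nu(da)$, which tends to $\sigma_+^2$ as $\alpha\downarrow0$ and $A\uparrow\infty$.

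The plan opens every line from the true frontier and closes it at age $\ell=A/u$. It chooses the opening dates by tracking the simplified frontier $Y$ of Lemma 3.

*Step 1: the opening dates when $\sigma>0$.* By the definition of $\kappa$ and monotone convergence, there are constants $\bar n$ and $\Gamma$ and a standard Brownian plan on $[0,1]$ such that $N_1\le\bar n$ and

$$
m=\mathbb E(M_1\wedge\Gamma)>0\qquad\text{satisfies}\qquad m^2\ge(\kappa^2-\eta)\,\mathbb EN_1.
$$

Whenever no block is in progress and $g\le(1-\eta)v$, start a block. Call its starting date $t_k$. Using the value of $g$ before its first opening, put

$$
s_k=v-g\in[\eta v,v],\qquad\delta_k=(\sigma m/s_k)^2\le\bar\delta=(\sigma m/u)^2.
$$

During the block, open lines as the Brownian plan prescribes. That plan is rescaled to length $\delta_k$ and applied, with a fresh seed, to the Brownian parts of the lines it opens. No lines are opened between blocks.

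Let $n_k$ be the number of lines opened in the block, and let $G_k$ be the rescaled value of $M_1\wedge\Gamma$. Given the history at $t_k$,

$$
\mathbb E[G_k\mid\mathcal F_{t_k}]=s_k\delta_k,\qquad(\kappa^2-\eta)\sigma^2\,\mathbb E[n_k\mid\mathcal F_{t_k}]\le s_k^2\delta_k.\tag{10}
$$

Let $C$ jump by $G_k$ at the end of block $k$ and be constant otherwise. For large $v$ we have $G_k\le\alpha$ and $\bar\delta\le\ell$.

Put $w=v+\bar nm_1$. Then $g\le w-s_k$ during block $k$, and $g\le w$ at all times. Add (2) to the second inequality in (10), summed over the blocks that start by $T$. On the right side, block $k$ contributes in conditional mean at most

$$
\big[(w-s_k)^2+2(w-s_k)s_k+s_k^2\big]\delta_k=w^2\delta_k.
$$

Time between blocks contributes at a rate of at most $w^2$. Therefore

$$
\big(m_2+(\kappa^2-\eta)\sigma^2\big)\,\mathbb EN_T\le Aw+w^2(T+\bar\delta).\tag{11}
$$

Next, let $s(t)$ equal $s_k$ during block $k$ and $0$ between blocks. At most one block is unfinished at $T$, so Lemma 3 and (10) give

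$$
\mathbb EY_T\ge\mathbb E\int_0^T\big(g_t+s(t)\big)\,dt-\alpha.
$$

Between blocks, the integrand exceeds $(1-\eta)v$. Within a block, it is at least $v$ minus the total decrease of $g$ in that block. Hence

$$
\mathbb EY_T\ge(1-\eta)vT-\bar\delta m_1\,\mathbb EN_T-\alpha.\tag{12}
$$

*Step 2: the opening dates when $\sigma=0$.* Choose $\alpha$ and $A$ so that $m_1>0$. Put $C=0$, $\bar\delta=0$ and $w=v$. Open a line whenever $g\le v-m_1$, repeating if necessary, so that $v-m_1<g\le v$.

Apply (2) to this plan truncated after finitely many lines, and then remove the truncation. This proves (11), and in particular $\mathbb EN_T<\infty$. Lemma 3 gives (12) for large $v$.

*Step 3: comparison with the true frontier.* Now let $Z_s$ be the larger of $\sup_{r\le s\wedge\bar\delta}\sigma W_r$ and the largest marked jump up to age $s$, at its full size. Put $H=M[Z]$.

We show that $Y\le H$ by induction over the dates at which $Y$ moves. If a marked jump $a$ of line $i$ moves $Y$, the new value is

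$$
y_i+a-\alpha\le H_{\tau_i}+a-\alpha\le H-\alpha.
$$

At the end of block $k$ there are two cases. If an idea moved $Y$ during the block, then $Y$ is at least $\alpha$ below $H$, and it rises by $G_k\le\alpha$. Otherwise its new value is $Y_{t_k}+G_k$, while $H$ has risen by at least $G_k$ during the block by Lemma 7. This completes the induction.

Define

$$
\xi=\min\Big\{\sup_{r\le\bar\delta}\sigma W_r,\ \sup_{r\le\bar\delta}|X_r-\sigma W_r|\Big\}+\sum_{\theta_j\le\ell}\min\{A,|X_{\theta_j-}|\}.
$$

Then $Z_s\le\sup_{r\le s\wedge\ell}X_r+us+\xi$ for all $s$. The first term of $\xi$ covers the Brownian part, and the second covers marked jumps up to age $\ell$. A later marked jump is at most $A\le us$.

The first term has mean $o(1/v)$, by Lemma 9(b) and the uniform integrability of $v\sup_{r\le\bar\delta}\sigma W_r$. The second has mean $\lambda\int_0^\ell\mathbb E\min\{A,|X_s|\}\,ds=o(1/v)$.

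Apply Lemma 7 to the paths $Z^i$ with $F=M$. Since $Y\le H$,

$$
\mathbb EM_T\ge\mathbb EY_T-\eta vT-o(1/v)\,\mathbb EN_T.
$$

By (11) and (12), the pace is at least $(1-2\eta-o(1))v$, and the rate of openings is at most $(1+o(1))v^2/(m_2+(\kappa^2-\eta)\sigma^2)$. Suitable choices of $\eta$, $\alpha$ and $A$ prove (b). If $\Sigma=\infty$, the same argument proves (b) with any positive number in place of $\Sigma$.

**The limit.** Applying (a) with $v=\sqrt{(\Sigma^2+\varepsilon)B/R}$ gives the upper limit. In (b), each line costs $R+O(1/v)$, which gives the lower limit. ∎

### Proof of Corollary 5

(a) Use the decomposition (5). Let $F_t$ be $M[\sigma W]_t$ plus the sum of all marked jumps made by open lines up to date $t$. Lemmas 7 and 9(a), together with (1), show that a plan with budget $B$ and on average $k$ open lines has pace at most

$$
\kappa\sigma\sqrt{B/R}+\lambda Ak+\mu'+u+\frac{\eta^2B}{2uR}
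$$

for every $u>0$. Take $u=\eta\sqrt{B/R}$, let $B\to\infty$, and then let $\eta\downarrow0$.

(b) For large $u$, the process $X$ is at most the sum of three terms: a drift bounded uniformly in $u$, a centered Lévy process with variance $O(u^{2-\beta})$, and the jumps above $u$. Lemma 9(a) and the compensation formula give

$$
S_\zeta(u)\le O(u^{1-\beta})+\mathbb E\zeta\int_{(u,\infty)}a\,\nu(da)=O(u^{1-\beta})(1+\mathbb E\zeta).
$$

Conversely, a jump above $3u$ occurs by age $1$ with probability of order $u^{-\beta}$. Independently, $X_1$ minus its jumps above $1$ exceeds $-u$ with probability tending to one. So the rule $\zeta=1$ has $S_\zeta(u)$ at least of order $u^{1-\beta}$.

Hence $I(u)$ is of order $u^{1-\beta}$ and $u(B)$ is of order $B^{1/\beta}$. Apply Theorem 1. ∎

### Proof of Theorem 6

*Parts (a) and (b).* Write $x_T=\mathbb EM_T/T$, which is finite by Theorem 4(a). When $x_T$ is large, apply that bound with $v=x_T/(1+\varepsilon)$. It gives

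$$
\frac{\mathbb EN_T}{T}\ge\frac{x_T^2}{(1+\varepsilon)(\Sigma^2+\varepsilon)}.
$$

Thus, for every $\varepsilon>0$ there is a constant $c_\varepsilon$ such that every plan satisfies

$$
\frac{p\,\mathbb EM_T-\mathbb EK_T}{T}\le px_T-(1-\varepsilon)\frac{Rx_T^2}{\Sigma^2}+c_\varepsilon.\tag{13}
$$

The quadratic $px-Rx^2/\Sigma^2$ has its unique maximum $pv^m/2$ at $v^m$. Theorem 4(b) attains this value asymptotically. With (13), this proves (a).

A profile of strategies is a plan. In equilibrium each firm's payoff is nonnegative, because it can stay out. The left side of (13) therefore has a nonnegative lower limit. The positive root of the quadratic is $2v^m$, which proves (b).

*Part (c).* We first show that

$$
\liminf_{u\to\infty}uI(u)\ge\frac{\sigma^2+\sigma_+^2}{2R}.\tag{14}
$$

Fix $\alpha$, $A$ and $\Lambda$, and take the constant rule $\zeta=A/u$. For large $u$,

$$
S_\zeta(u)\ge\mathbb E\Big[\sup_{s\le\Lambda/u^2}(X_s-us);\ \theta_1>\zeta\Big]+\mathbb E\big[(X_{\theta_1}-u\theta_1)_+;\ \theta_1\le\zeta\big].
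$$

Multiply by $u$. By Lemma 9(b) and Fatou's lemma, the first term has lower limit at least $\mathbb E\sup_{s\le\Lambda}(\sigma W_s-s)$. This tends to $\sigma^2/2$ as $\Lambda\to\infty$. The second term becomes

$$
\int_0^Ae^{-\lambda r/u}\int_{(\alpha,A]}\mathbb E\big(a+(X-J)_{r/u}-r\big)_+\,\nu(da)\,dr,
$$

whose lower limit is at least $\frac12\int_{(\alpha,A]}a^2\,\nu(da)$. The cost of the line tends to $R$, so (14) follows.

If a plan deters entry, (3) gives $pI(u)\le1$ for every $u$ above its pace. By (14), this inequality fails at $u=(1-\varepsilon)p(\sigma^2+\sigma_+^2)/(2R)$ when $p$ is large. The pace is therefore at least this value of $u$. Finally, $(\sigma^2+\sigma_+^2)/\Sigma^2\ge1/\kappa^2>9/16$.

*Part (d).* Choose $p$ so that $a=p/R+1-c/(\lambda R)$ is a positive multiple of $2(n+1)$, and put $q=a/(n+1)$. Consider the following strategy. At date $0$ and after each step of the frontier, close the lines left behind and open enough lines to have $q$ at the frontier.

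Suppose that a firm's rivals follow this strategy, so that they keep $Q=(n-1)q$ lines at the frontier. Let the firm have $k_t$ open lines at the frontier and $j_t$ other open lines. All qualities are integers, so it earns revenue at the expected rate $p\lambda k_t$.

Its lagging lines reach the frontier at a rate of at most $\lambda j$. A step by a rival lowers $k$ to $0$, and a step by the firm lowers $k$ to $1$. If $N_T$ counts the firm's own openings, then

$$
0\le\mathbb Ek_T\le\mathbb EN_T+\lambda\,\mathbb E\int_0^T\big[j+k-k(k+Q)\big]\,dt.
$$

Its expected profit up to $T$ is therefore at most

$$
\mathbb E\int_0^T\big[\lambda R\,k(a-Q-k)-(c-\lambda R)\,j\big]\,dt\le\lambda Rq^2T,
$$

because $a-Q=2q$ and $c\ge\lambda R$. The first term in the integrand is a Cournot profit.

The proposed strategy earns $\lambda Rq^2$ per unit of time, apart from its initial openings. It is thus a best response. The equilibrium pace is $\lambda nq=\lambda an/(n+1)$, and the case $n=1$ gives the monopoly pace $\lambda a/2$. ∎

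## Appendix B. The running maximum

The first two lemmas hold path by path.

**Lemma 7.** *Let $F$ be nondecreasing with $F_0\ge0$, and let $u\ge0$ and $\xi_i\ge0$. Suppose that*

$$
X^i_s\le F_{\tau_i+s}-F_{\tau_i}+us+\xi_i\qquad\text{whenever }s\le\zeta_i\wedge(T-\tau_i).
$$

*Then $M_T\le F_T+uT+\sum_{\tau_i\le T}\xi_i$. If the dates come from a plan and $\xi_i=\xi(X^i)$, the sum has mean $\mathbb E\xi\cdot\mathbb EN_T$.*

*Proof.* Put $\tilde F_t=F_t+ut+\sum_{\tau_i<t}\xi_i$. If $x_i\le\tilde F_{\tau_i}$, every quality that line $i$ produces at a date $t\le T$ is at most $\tilde F_t$. Each starting version comes from earlier lines, so induction on $i$ gives $M\le\tilde F$. The last claim holds because $\tau_i$ is independent of $X^i$. ∎

**Lemma 8.** *Suppose that all lines open from the frontier. Let $M^{-i}$ be the frontier when line $i$ is deleted, while the other lines keep their dates, paths and durations and still open from the frontier. The levels owned by line $i$ have Lebesgue measure at least*

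$$
\sup_{s\le\zeta_i}\big(X^i_s-(M^{-i}_{\tau_i+s}-M^{-i}_{\tau_i})\big).
$$

*Proof.* Let $f(x)$ be the measure of the levels in $(0,x]$ owned by lines other than $i$. It is nondecreasing and $1$-Lipschitz. Moreover, $f(x)$ is the supremum of $f(y)$ over those levels $y$, or $0$ if there are none.

We show by induction on $j\ne i$ that $f(y)\le M^{-i}_t$ whenever $y\le M_t$ is owned by line $j$. Levels up to $M_{\tau_j}$ are owned by lines with smaller indices, so the induction hypothesis gives $f(M_{\tau_j})\le M^{-i}_{\tau_j}$. Put $z=\sup_{s\le\zeta_j\wedge(t-\tau_j)}X^j_s$. Then $y\le M_{\tau_j}+z$, and hence

$$
f(y)\le M^{-i}_{\tau_j}+z\le M^{-i}_t.
$$

Thus $f(M_t)\le M^{-i}_t$, and line $i$ owns at least $M_t-M^{-i}_t$. For $t=\tau_i+s$ with $s\le\zeta_i$, we have $M_t\ge M_{\tau_i}+X^i_s=M^{-i}_{\tau_i}+X^i_s$. ∎

The last lemma collects two standard facts.

**Lemma 9.** *(a) A centered Lévy process $D$ with finite variance satisfies $\mathbb E\sup_{s\ge0}(D_s-us)\le\operatorname{Var}(D_1)/(2u)$ for every $u>0$.*

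*(b) For a Lévy process $X$ with Brownian part $\sigma W$, the quantity $\delta^{-1/2}\sup_{s\le\delta}|X_s-\sigma W_s|$ tends to $0$ in probability as $\delta\downarrow0$.*

*Proof.* (a) Kingman (1962) shows that a random walk whose steps have mean $-m<0$ and variance $s^2$ has expected maximum at most $s^2/(2m)$. Apply this along grids of mesh $2^{-k}$ and let $k\to\infty$.

(b) Fix $\alpha>0$. A jump of absolute size above $\alpha$ occurs by age $\delta$ with probability $O(\delta)$, and the drift contributes $O(\delta)$. By Doob's inequality, the supremum of the compensated smaller jumps has second moment at most $4\delta\int_{[-\alpha,\alpha]}a^2\,\nu(da)$. Let $\delta\downarrow0$ and then $\alpha\downarrow0$. ∎
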